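\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Att}{\mathcal{A}tt}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Attainable sets of bilinear systems\\ through a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the control system $x'=(A+u(t)B)x$ in a Hilbert space, with $A$
and $B$ both possibly unbounded. Under a commutator condition, Boussa\"id,
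Caponigro, and Chambrion proved that its endpoint mapping extends continuously
to $L^1$ controls, and that the attainable set lies in a countable union of
compact sets. We give a short proof of their theorem, using only the first
properties of semigroups. Both conclusions come from one estimate: Lie--Trotter
products converge to the propagator uniformly on the balls of $L^1$, and each
product depends on the control through finitely many numbers.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ and $B$ be linear operators on a Hilbert space $\Hc$. We study the
bilinear system
\begin{equation}\label{eq:system}
x'(t)=(A+u(t)B)x(t),
\end{equation}
driven by a real control $u$. Suppose that $A+vB$ generates a $C^0$ semigroup
for each real $v$, and let $PC$ be the space of real step functions. If
$u\in PC$ equals $v_j$ on $[\tau_{j-1},\tau_j)$, where
$\tau=\tau_0<\dots<\tau_p=t$, the propagator of \eqref{eq:system} from time
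$\tau$ to time $t$ is
\[
\Upsilon^u_{t,\tau}=e^{(\tau_p-\tau_{p-1})(A+v_pB)}\cdots
e^{(\tau_1-\tau_0)(A+v_1B)}.
\]
We set $\Upsilon^u_{t,t}=I$ and $\Upsilon^u_t=\Upsilon^u_{t,0}$. Given an
initial state $\psi_0$, the questions are whether the endpoint mapping
$u\mapsto\Upsilon^u_T\psi_0$ extends to integrable controls, and how large the
resulting attainable set
\[
\Att_{L^1}(\psi_0)=\{\Upsilon^u_t\psi_0\mid 0\le t\le T<\infty,\
u\in L^1([0,T],\R)\}
\]
can be.

\subsection{Obstructions to controllability}

By Baire's theorem, a countable union of compact subsets of an infinite
dimensional Banach space has dense complement. Ball, Marsden, and Slemrod
\cite[Theorem~3.6]{BMS} showed that the states attainable with $L^r$ controls,
$r>1$, lie in such a union when $B$ is bounded. This rules out exact
controllability. The case $r=1$ was settled by Boussa\"id, Caponigro, and
Chambrion \cite{BCC}, who later gave a short proof for bounded $B$
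\cite{BCCnote}. Chambrion and Thomann \cite{CT} and Dirr \cite{Dirr} treated
semilinear equations. The proofs in \cite{BCCnote,CT,Dirr} approximate the
attainable set by relatively compact sets, built from the Dyson series or from
Picard iterates. They need a control term that is continuous on the state
space.

The main theorem of \cite{BCC} allows $B$ to be unbounded, and the only proof
we know is the original one. It starts from the change of variable
$y(t)=e^{-(\int_0^tu)B}x(t)$. Kato's theory of evolution equations with
generators of bounded variation \cite{Kato} then provides a propagator for
$y$. A stability theorem for such propagators under strong resolvent
convergence is proved by Yosida approximation. Finally, the controls are
enlarged to Radon measures, so that Helly's selection theorem yields
compactness.

\subsection{Splitting methods}

We work instead with the Lie--Trotter products
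\begin{equation}\label{eq:product}
P_N(t,u)=e^{s_NB}e^{hA}\cdots e^{s_1B}e^{hA},
\qquad h=\frac tN,\qquad s_k=\int_{(k-1)h}^{kh}u,
\end{equation}
which make sense for every integrable $u$. They are classical: see
\cite{Trotter} for constant $u$, and \cite{HDR,AFL} for time-dependent
coefficients. They can be read as propagators for sums of Dirac masses, as in
\cite{BBM}. The authors of \cite{BCC} use them in this form to estimate higher
order norms in the skew-adjoint case, once their propagator has been
constructed \cite[Section~4.3]{BCC}. Bounding a splitting error by a
commutator, together with stability in a stronger norm, is also a standard
technique; see Jahnke and Lubich \cite{JL} and Becker, Galke, van Luijk, and
Salzmann \cite{BGLS}.

Our contribution is to observe that, under the hypotheses of \cite{BCC}, this
technique gives an error bound that involves the control only through its
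$L^1$ norm. The products \eqref{eq:product} can therefore play the role that
the Dyson series plays in \cite{BCCnote}.

\subsection{Main result}

As in \cite{BCC}, maximal dissipative operators are taken to be densely
defined, so that they are exactly the generators of contraction semigroups
\cite[Theorem~1.1.3]{Phillips}. We write $D=D(A)$ and
$\|\psi\|_D=\|\psi\|+\|A\psi\|$.

\begin{assumption}\label{ass}
The operators $A$ and $B$ have the following properties.
\begin{itemize}
\item[(A1)] For each $v\in\R$, the operator $A+vB$ has domain $D$ and is
maximal dissipative. In particular, $A$ is maximal dissipative and
$D\subset D(B)$.
\item[(A2)] For some $c,c'\ge0$, the operators $B-c$ and $-B-c'$ generate
contraction semigroups, and these map $D$ into $D$.
\item[(A3)] The mapping $s\mapsto e^{sB}Ae^{-sB}$ is locally Lipschitz from
$\R$ to $L(D,\Hc)$.
\end{itemize}
\end{assumption}

\begin{theorem}[{\cite[Theorem~1]{BCC}}]\label{thm:main}
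Let $(A,B)$ satisfy Assumption~\ref{ass} and let $\psi_0\in\Hc$. Then:
\begin{itemize}
\item[$(i)$] for each $T>0$, the mapping $u\in PC\mapsto\Upsilon^u_T\psi_0\in\Hc$
has exactly one continuous extension to $L^1([0,T],\R)$;
\item[$(ii)$] $\Att_{L^1}(\psi_0)$ is covered by countably many compact subsets
of $\Hc$.
\end{itemize}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{remark}
The proof needs no theory of nonautonomous equations, no resolvent convergence,
no measures, and no compactness theorem in a space of controls. It never uses
the scalar product either. Hence Theorem~\ref{thm:main} holds in any Banach
space, if (A1) is read as saying that each $A+vB$ generates a contraction
semigroup and has domain $D$.
\end{remark}

\subsection{Contents}

Section~\ref{sec:product} proves the error estimate for \eqref{eq:product}.
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
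Section~\ref{sec:radon}, which is not needed for the theorem, shows that the
same argument covers Radon measures.

\section{A product formula for piecewise constant controls}\label{sec:product}

Assumption~\ref{ass} is in force from now on.

\subsection{Abstract framework}

We use the following textbook facts \cite[Sections~I.5, II.1, and~II.3]{EN}. If
$G$ generates a $C^0$ semigroup, then $D(G)$ is dense and
$(t,\psi)\mapsto e^{tG}\psi$ is jointly continuous. For $\psi\in D(G)$, the
orbit $e^{tG}\psi$ stays in $D(G)$ and has derivative
$Ge^{tG}\psi=e^{tG}G\psi$. The product rule
\begin{equation}\label{eq:leibniz}
(e^{\sigma G}f)'=e^{\sigma G}(f'+\sigma'Gf)
\end{equation}
follows, at each point where the scalar function $\sigma>0$ and the
$\Hc$-valued function $f$ are differentiable and $f$ belongs to $D(G)$. When
$G$ generates a group, $t$ and $\sigma$ may have any sign.

By (A1), the operators $\Upsilon^u_{t,\tau}$ are contractions of $\Hc$, and
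$e^{tA}$ is a contraction of $(D,\|\cdot\|_D)$. By (A2), $B$ generates a $C^0$
group that preserves $D$, with $\|e^{sB}\|\le e^{\omega|s|}$ for
$\omega=\max(c,c')$. Hypothesis (A3) enters only through the next lemma.

\begin{lemma}\label{lem:comm}
For each $L>0$ there is $C\ge0$ such that, for $|s|\le L$ and $\psi\in D$,
\[
\|e^{sB}A\psi-Ae^{sB}\psi\|\le C|s|\,\|\psi\|_D
\qquad\text{and}\qquad
\|e^{sB}\psi\|_D\le e^{C|s|}\|\psi\|_D .
\]
\end{lemma}
\begin{proof}
Let $\ell$ be a Lipschitz constant on $[-L,L]$ for the mapping in (A3), and set
$\kappa=\ell e^{\omega L}$. Then
\[
\|e^{sB}A\psi-Ae^{sB}\psi\|=\|e^{sB}(A-e^{-sB}Ae^{sB})\psi\|
\le\kappa|s|\,\|\psi\|_D .
\]
Consequently
$\|e^{sB}\psi\|_D\le(e^{\omega|s|}+\kappa|s|)\|\psi\|_D
\le e^{(\omega+\kappa)|s|}\|\psi\|_D$. Take $C=\omega+\kappa$.
\end{proof}

\subsection{The error estimate}

\begin{proposition}\label{prop:error}
Let $L$ and $C$ be as in Lemma~\ref{lem:comm}. For $t\ge0$, $N\ge1$,
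$\psi\in D$, and $u\in PC$ with $\int_0^t|u|\le L$,
\[
\|P_N(t,u)\psi-\Upsilon^u_t\psi\|\le CLe^{CL}\,\frac tN\,\|\psi\|_D .
\]
\end{proposition}
\begin{proof}
We may assume $t>0$. Set $h=t/N$, $t_k=kh$, and $m_k=\int_{t_{k-1}}^{t_k}|u|$,
so that $\sum_km_k\le L$. Define $z(0)=\psi$ and, successively for
$k=1,\dots,N$ and $\tau\in(t_{k-1},t_k]$,
\[
\sigma(\tau)=\int_{t_{k-1}}^{\tau}u,\qquad
y(\tau)=e^{(\tau-t_{k-1})A}z(t_{k-1}),\qquad
z(\tau)=e^{\sigma(\tau)B}y(\tau).
\]
The path $z$ takes values in $D$, is continuous in $\Hc$, and ends at
$z(t)=P_N(t,u)\psi$. On the $k$th interval $|\sigma|\le m_k$, so
Lemma~\ref{lem:comm} gives $\|z(t_k)\|_D\le e^{Cm_k}\|z(t_{k-1})\|_D$. Hence
$\|y(\tau)\|_D\le e^{CL}\|\psi\|_D$ for all $\tau$.

The points $t_k$ and the jumps of $u$ cut $[0,t]$ into finitely many intervals.
Let $(a,b)\subset(t_{k-1},t_k)$ be one of them, and let $v$ be the value of $u$
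there. Since $y(\tau)\in D\subset D(B)$, the rule \eqref{eq:leibniz} gives, on
$(a,b)$,
\[
z'=e^{\sigma B}Ay+vBz=(A+vB)z+r,
\qquad r=(e^{\sigma B}A-Ae^{\sigma B})y .
\]
By Lemma~\ref{lem:comm}, $\|r\|\le Cm_ke^{CL}\|\psi\|_D$ on this interval.

Consider now the continuous path $w(\tau)=\Upsilon^u_{t,\tau}z(\tau)$. It goes
from $w(0)=\Upsilon^u_t\psi$ to $w(t)=P_N(t,u)\psi$. On $(a,b)$ we have
$w(\tau)=\Upsilon^u_{t,b}\,e^{(b-\tau)(A+vB)}z(\tau)$, with
$z(\tau)\in D=D(A+vB)$. Thus \eqref{eq:leibniz} gives
$w'(\tau)=\Upsilon^u_{t,\tau}r(\tau)$, and $\|w'\|\le\|r\|$. By the mean value
inequality,
\[
\|w(t)-w(0)\|\le\sum_{k=1}^Nh\,Cm_ke^{CL}\|\psi\|_D
\le CLe^{CL}h\,\|\psi\|_D .\qedhere
\]
\end{proof}

\section{The attainable set}

\subsection{Integrable controls}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T,L>0$, let $\Zc$ be the closed ball of radius $L$ centered at $0$ in
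$L^1=L^1([0,T],\R)$, and set $F_N(t,u)=P_N(t,u)\psi_0$. By \eqref{eq:product},
$F_N(t,u)$ is a continuous function of $(h,s_1,\dots,s_N)$. These $N+1$ numbers
depend continuously on $(t,u)\in[0,T]\times L^1$, and they stay in
$[0,T]\times[-L,L]^N$ when $u\in\Zc$. So $F_N$ is continuous and maps
$[0,T]\times\Zc$ into a compact set $K_N\subset\Hc$.

Let
\[
\varepsilon_N=\sup\{\|F_N(t,u)-\Upsilon^u_t\psi_0\|\mid t\in[0,T],\
u\in\Zc\cap PC\}.
\]
For these controls $\|\Upsilon^u_t\|\le1$ and $\|P_N(t,u)\|\le e^{\omega L}$.
Proposition~\ref{prop:error} therefore gives, for every $\psi\in D$,
\[
\varepsilon_N\le(1+e^{\omega L})\|\psi_0-\psi\|
+CLe^{CL}\,\frac TN\,\|\psi\|_D .
\]
Since $D$ is dense, $\varepsilon_N\to0$.

$(i)$ The inequality $\|F_N-F_M\|\le\varepsilon_N+\varepsilon_M$ holds on
$[0,T]\times(\Zc\cap PC)$. As $\Zc\cap PC$ is dense in $\Zc$, it holds on
$[0,T]\times\Zc$. Thus $F_N$ converges uniformly on this set to a limit $F$,
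with $\|F-F_N\|\le\varepsilon_N$. Since $L$ is arbitrary, $F$ is defined and
continuous on all of $[0,T]\times L^1$, and $F(t,u)=\Upsilon^u_t\psi_0$ for
$u\in PC$. By density of $PC$, the mapping $F(t,\cdot)$ is the only continuous
extension of $u\mapsto\Upsilon^u_t\psi_0$. We keep the notation
$\Upsilon^u_t\psi_0$ for $F(t,u)$, which depends neither on $T$ nor on the
values of $u$ after time $t$.

$(ii)$ For every $N$, each point of $S_{T,L}=F([0,T]\times\Zc)$ is within
$\varepsilon_N$ of the compact set $K_N$. So $S_{T,L}$ is totally bounded, and
its closure is compact. Extending controls by zero, we see that
$\Att_{L^1}(\psi_0)$ is the union of the sets $S_{T,L}$ over the positive
integers $T$ and $L$.
\end{proof}

\subsection{Extension to Radon measures}\label{sec:radon}

Impulsive controls are also treated in \cite{BCC}. Here they come as a
consequence. Let $\mathcal R_T$ be the space of finite signed Borel measures on
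$(0,T]$, which contains $L^1$. Following \cite{BCC}, we say that $\mu_n\to\mu$
if the total variations of the $\mu_n$ are bounded and
$\mu_n((0,t])\to\mu((0,t])$ for every $t$.

\begin{corollary}
For $\psi_0\in\Hc$ and $t\in[0,T]$, the mapping
$u\in L^1\mapsto\Upsilon^u_t\psi_0$ has exactly one sequentially continuous
extension to $\mathcal R_T$. The states attainable with such controls, in any
time, are covered by countably many compact sets.
\end{corollary}
\begin{proof}
Let $t>0$, the case $t=0$ being trivial. Define $F_N(t,\mu)$ as before, with
$s_k=\mu(((k-1)h,kh])$. It is sequentially continuous in $\mu$. Suppose that
$|\mu|((0,T])\le L$, so that $F_N(t,\mu)\in K_N$. Given $M$ and $N$, cut
$(0,t]$ into $MN$ equal half-open intervals. Let $u\in PC$ be constant on the
interior of each of them, with the same mass as $\mu$ on that interval, and
zero after $t$. Then $u\in\Zc$, and $F_N$ and $F_M$ take the same values at
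$(t,u)$ as at $(t,\mu)$. Hence
$\|F_N(t,\mu)-F_M(t,\mu)\|\le\varepsilon_N+\varepsilon_M$. The limit $F(t,\mu)$
therefore exists, is sequentially continuous in $\mu$, and is within
$\varepsilon_N$ of $K_N$. The covering by compact sets follows as in
Section~\ref{sec:proof}.

For uniqueness, set
$u_n(\tau)=\int_{(0,T]}\frac n\rho\,\mathbf 1_{(\rho-\rho/n,\rho]}(\tau)\dd\mu(\rho)$.
Then $\|u_n\|_{L^1}\le|\mu|((0,T])$, and $u_n\to\mu$ by Fubini's theorem and
dominated convergence.
\end{proof}

\end{document}
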